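\documentclass[11pt]{amsproc}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The local behavior of the distribution functions of $\sigma(n)/n$ and $n/\varphi(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $g(n)$ be one of the ratios $\sigma(n)/n$ and $n/\varphi(n)$, formed with the sum-of-divisors function and with Euler's function, and put
\[
D(t):=\lim_{N\to\infty}\frac1N\left|\{n\le N: g(n)\ge t\}\right|.
\]
Davenport \cite{Dav} and Schoenberg \cite{Sch} showed that $D$ is well defined and continuous. Its decay at infinity is the subject of \cite{Erd46,Wei}. Here $t>1$ stays bounded, and we study the increment
\[
\Delta(t,h):=|D(t+h)-D(t)| \qquad (h\to 0).
\]

Erd\H{o}s \cite{Erd39} proved in 1939 that $D$ is singular, that is, $\Delta(t,h)=o(|h|)$ for almost all $t$. Later work has described the points where the mass concentrates. The largest increments have order $1/\log(1/|h|)$ \cite{Erd74,DR}, and Tenenbaum and Toulmonde \cite{TT} gave an asymptotic expansion at $t=1$ in the case of $\varphi$. Sehrawat \cite{Seh} recently showed that the underlying measures have Hausdorff dimension $0$ and packing dimension $1$, and found their $L^q$-dimensions. We know of no earlier rate in Erd\H{o}s's theorem. Our main result shows that at a typical point the difference quotient tends to zero like a power of a logarithm, and that at no point $t>1$ does it decay faster than a fixed such power.

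\begin{theorem}\label{main}
Let $h\ne0$ be sufficiently small, of either sign, and write $L=\log(1/|h|)$.
\begin{enumerate}
\item[(i)] Uniformly for $t$ in a compact subset of $(1,\infty)$ we have
\[
\Delta(t,h)\gg \frac{|h|}{L^{7}}.
\]
\item[(ii)] For almost all $t>1$ and every $\varepsilon>0$ we have
\[
\frac{|h|}{L^{3}}\ll_t \Delta(t,h)\ll_{t,\varepsilon}\frac{|h|\,(\log L)^{1+\varepsilon}}{L}.
\]
\end{enumerate}
\end{theorem}

We expect that the exponent $1$ of $L$ in the upper bound is the true one, but we have not proved this.

Erd\H{o}s \cite{Erd74} asked whether a derivative of $D$, even a one-sided one, can be finite and nonzero. The two-sided question for $\varphi$ is one of his prize problems \cite{Blo}. We do not settle either question. We do show that the difference quotients on one side can stay between two positive constants at all small scales.

\begin{theorem}\label{dini}
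At every $t>1$ we have
\[
\liminf_{h\to0^+}\frac{\Delta(t,h)}{h}\ge\frac14\,\liminf_{h\to0^+}\frac{\Delta(t,-h)}{h}.
\]
For each $c>0$ there is a dense set of $t\in(1,\infty)$ such that
\[
\frac{c}{4}\,h\le D(t)-D(t+h)\le c\,h \qquad (0<h<h_0(t)).
\]
\end{theorem}

The next result gives the full multifractal spectrum of $D$. Let
\[
\alpha(t):=\liminf_{h\to0^+}\frac{\log(D(t-h)-D(t+h))}{\log h}.
\]

\begin{theorem}\label{spec}
We have $0\le\alpha(t)\le1$ for all $t>1$. For each $\alpha\in[0,1]$, the points with $\alpha(t)=\alpha$ in any given open subinterval of $(1,\infty)$ form a nonempty set of Hausdorff dimension $\alpha$.
\end{theorem}

We give two arithmetic applications. Wolke \cite{Wol} proved that, for a certain $c>0$ and every $t>1$, the inequality $|\sigma(n)/n-t|<n^{-c}$ has infinitely many solutions; see also \cite{AFZ,Har}. Every $c<1$ is expected to be admissible. This is true for almost all $t$.

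\begin{theorem}\label{approx}
For almost all $t>1$ and every $\varepsilon>0$, the first of the inequalities
\[
|g(n)-t|<\frac1{n^{1-\varepsilon}},\qquad |g(n)-t|<\frac1{n(\log\log n)^{1+\varepsilon}}
\]
has infinitely many solutions, and the second has only finitely many.
\end{theorem}

The second assertion holds although the sum of the right-hand sides diverges. Thus the analog of Khintchine's theorem is false for the sequence $g(n)$.

An integer $n$ is primitive $t$-abundant if $\sigma(n)/n\ge t$, while $\sigma(d)/d<t$ for all proper divisors $d$ of $n$; see \cite{Erd59}. Let $C_t(N)$ be the number of such $n\le N$, and define $c_t(N)$ by
\[
C_t(N)=N\exp\left\{-c_t(N)\sqrt{\log N\log\log N}\right\}.
\]
Improving on Erd\H{o}s \cite{Erd35} and Ivi\'c \cite{Ivi85}, Avidon \cite{Avi} showed that $1+o(1)\le c_2(N)\le\sqrt2+o(1)$. We determine the constant for almost all $t$, though not for $t=2$.

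\begin{theorem}\label{prim}
For every $t>1$ we have $c_t(N)\le\sqrt2+o(1)$ as $N\to\infty$. For almost all $t>1$ we have $c_t(N)\to\sqrt2$.
\end{theorem}

The upper bound in Theorem \ref{main} comes from a ruin problem. If the $y$-smooth part of a random integer is ever much smaller than $y$, then $g(n)$ is trapped in a short interval, and these intervals have small total length. The chance of avoiding this up to $y$ is about $1/\log y$. The trapping refines the covering argument of \cite{Erd39}. The survival condition is essentially the one that defines integers with dense divisors, whose density was studied by Tenenbaum \cite{Ten}, Saias \cite{Sai} and Weingartner \cite{Wei15}. We give a short martingale proof of the estimate that we need. The lower bounds and Theorem \ref{dini} all follow from Lemma \ref{key}, which says that mass to the left of a point forces mass to its right.

\section{The random model}

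In what follows $p$ is a prime, $P(n)$ is the largest prime factor of $n$, $P(1)=1$, and $\gamma$ is Euler's constant. The additive function $f(n)=\log g(n)$ satisfies
\begin{equation}\label{size}
\frac1{p+1}\le f(p^k)\le\frac1{p-1}\qquad(k\ge1).
\end{equation}
Moreover $f(p)=a(p)$, where $a(u)=\log(1+1/u)$ in the case of $\sigma$ and $a(u)=\log(1+1/(u-1))$ in the case of $\varphi$. In both cases $a(u)\sim1/u$ and $a'(u)\sim-1/u^2$ as $u\to\infty$.

Let $\nu_p$ be independent random variables with $\PP(\nu_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. Put
\[
X=\sum_pf(p^{\nu_p}),\qquad S(y)=\prod_{p\le y}p^{\nu_p},\qquad R(y)=X-f(S(y)).
\]
The law $\mu$ of $X$ has no atoms, and $D(t)=\mu([\log t,\infty))$; see \cite{EW}. We shall work with $\mu$ and the variable $x=\log t$. The variables $S(y)$ and $R(y)$ are independent, and
\begin{equation}\label{prob}
\PP(S(y)=n)=\frac{V(y)}{n}\quad(P(n)\le y),\qquad V(y):=\prod_{p\le y}\left(1-\frac1p\right)\sim\frac{e^{-\gamma}}{\log y}.
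\end{equation}

\begin{lemma}\label{tail}
\begin{enumerate}
\item[(i)] For $y\ge2$ and $v>0$ we have
\[
\PP(R(y)>v/y)\ll\frac1{(e^v-1)\log y}.
\]
\item[(ii)] If $h>0$ is sufficiently small and $n\le1/h$, then
\[
\mu([f(n),f(n)+h])\gg\frac1{n\log(1/h)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{size}, $\EE\, e^{yR(y)}=\prod_{p>y}(1+O(y/p^2))=1+O(1/\log y)$. Markov's inequality for $e^{yR(y)}-1$ gives (i). For (ii), take $y=1/h$ and consider the event that $S(y)=n$ and $R(y)\le h$.
\end{proof}

We also need two consequences of Huxley's zero density theorem. The first is in \cite{Hux}. The second follows from the mean square estimate in \cite[Lemma 6]{SV}.

\begin{lemma}\label{hux}
The relation $\pi(u+H)-\pi(u)=(1+o(1))H/\log u$ holds
\begin{enumerate}
\item[(i)] uniformly for $u^{0.59}\le H\le u$, as $u\to\infty$;
\item[(ii)] uniformly for $U^{0.18}\le H\le U$, as $U\to\infty$, for all $u\in[U,2U]$ outside a set, depending on $H$, of measure $O(U/\log^{14}U)$.
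\end{enumerate}
\end{lemma}

\section{Proof of the upper bound in Theorem \ref{main}}

\begin{lemma}\label{ruin}
For integers $k\ge b\ge2$ and real $\Lambda\ge1$ we have
\[
\PP\left(S(2^j)>2^je^{-\Lambda}\ \text{ for } b\le j\le2k \;\middle|\; S(2^b)\right)\ll\frac{\Lambda+\log S(2^b)}{k}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the least $j\ge b$ with $S(2^j)\le2^je^{-\Lambda}$. We condition on $S(2^b)$ throughout, and may assume that $T>b$. Since $\EE\,\nu_p=1/(p-1)$, the sequence
\[
W_j=\log S(2^j)-\sum_{p\le2^j}\frac{\log p}{p-1}+\Lambda+C
\]
is a martingale. By Mertens' theorem we can choose the absolute constant $C$ so that
\[
W_j\ge1+\log\left(S(2^j)\,e^{\Lambda}/2^{j}\right).
\]
Then $W_j\ge1$ for $b\le j<T$. Also $W_T\ge0$, because $S(2^T)\ge S(2^{T-1})>2^{T-1}e^{-\Lambda}$. Optional stopping gives
\begin{equation}\label{stop}
\EE\,(W_k\,1_{T>k})\le W_b\ll\Lambda+\log S(2^b).
\end{equation}

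Suppose that $T>k$, and put $m=\lceil2W_k\rceil$. If $\nu_p=0$ for $2^k<p\le2^{k+m}$, then
\[
S(2^{k+m})=S(2^k)\le2^ke^{W_k-\Lambda}\le2^{k+m}e^{-\Lambda},
\]
so $T\le k+m$. When $m\le k$ this shows that
\[
\PP(T>2k\mid S(2^k))\le\sum_{2^k<p\le2^{k+m}}\frac1p\ll\frac{W_k}{k}.
\]
When $m>k$ the bound $O(W_k/k)$ is trivial. Now apply \eqref{stop}.
\end{proof}

\begin{lemma}\label{trap}
Let $k_0\ge16$ be an integer. There are a set $U\subset\mathbb R$ of measure $O(1/k_0)$ and events $\mathcal G_k$, for $k\ge k_0$, such that
\[
1-\PP(\mathcal G_k)\ll\frac{k_0\log\log k}{k},
\]
and such that $[X-2^{-k},X+2^{-k}]\subset U$ on $\mathcal G_k$.
\end{lemma}

\begin{proof}
Call an index $j$ crowded if $\nu_p\ge1$ for at least six primes $p\in(2^{j-1},2^j]$. This has probability $O(j^{-6})$. Let $\beta$ be the largest crowded index exceeding $k_0$, or $\beta=k_0$ if there is none. By \eqref{size},
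\begin{equation}\label{rest}
R(2^j)\le\sum_{l>j}5\cdot2^{1-l}=10\cdot2^{-j}\qquad(j\ge\beta).
\end{equation}

For $b\ge k_0$, let $T_b$ be the least $j\ge b$ with $S(2^j)\le2^j/(b^3\log^2j)$. Lemma \ref{ruin}, with $e^\Lambda=b^3\log^2k$ and with $\lfloor(k-1)/2\rfloor$ in place of $k$, gives
\begin{equation}\label{surv}
\PP(T_b\ge k\mid S(2^b))\ll\frac{(b+\log S(2^b))\log\log k}{k}\qquad(k\ge b).
\end{equation}
(For $k\le2b$ this is trivial.) Note also that $\EE\log^2S(2^b)\ll b^2$.

Let $\mathcal S(b,j)$ be the set of values taken by $S(2^j)$ on the event $T_b=j$. This event is determined by $S(2^j)$. By \eqref{prob}, each of these values has probability $\gg b^3(\log j)^2/(j2^j)$. Hence
\[
|\mathcal S(b,j)|\ll\PP(T_b=j)\,\frac{j2^j}{b^3\log^2j}.
\]
Let $U$ be the union of the intervals $[f(n)-2^{-j},\,f(n)+11\cdot2^{-j}]$ over all $j\ge b\ge k_0$ and $n\in\mathcal S(b,j)$. We group the $j$ into ranges $[2^i,2^{i+1})$ and use \eqref{surv}. The measure of $U$ is then
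\[
\ll\sum_{b\ge k_0}\frac1{b^3}\sum_{j\ge b}\PP(T_b=j)\frac{j}{\log^2j}
\ll\sum_{b\ge k_0}\frac1{b^3}\sum_{i\ge4}\frac{b\log i}{i^2}\ll\frac1{k_0}.
\]

Let $\mathcal G_k$ be the event $T_\beta\le k$. On it, \eqref{rest} with $j=T_\beta$ gives the required inclusion. Whether $b$ is crowded depends only on $S(2^b)$. So \eqref{surv} and the Cauchy--Schwarz inequality give
\[
\begin{split}
1-\PP(\mathcal G_k)&\le\PP(\beta>k)+\PP(T_{k_0}>k)+\sum_{k_0<b\le k}\PP(b\text{ is crowded},\ T_b>k)\\
&\ll\frac1{k^5}+\frac{\log\log k}{k}\left(k_0+\sum_{b>k_0}b^{-3}\cdot b\right)\ll\frac{k_0\log\log k}{k}.\qedhere
\end{split}
\]
\end{proof}

Fix $k_0$ and $\varepsilon$, and let $\mu_k(\cdot)=\PP(X\in\cdot\,,\ \mathcal G_k\text{ fails})$. If $x\notin U$ and $0<h\le2^{-k}$, then $\mu([x-h,x+h])=\mu_k([x-h,x+h])$. Take $k=2^i$. By the Hardy--Littlewood maximal inequality, the set of $x$ with
\[
\sup_{h>0}\frac{\mu_k([x-h,x+h])}{h}>\frac{i^{1+\varepsilon}}{2^i}
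\]
has measure $\ll k_0(\log i)/i^{1+\varepsilon}$, which is summable over $i$. So for almost all $x\notin U$ and all large $i$ we have
\[
\mu([x-h,x+h])\le h\,i^{1+\varepsilon}\,2^{-i}\qquad\left(2^{-2^{i+1}}<h\le2^{-2^i}\right).
\]
In this range $\log(1/h)\asymp2^i$. Letting $k_0\to\infty$, we obtain for almost all $x$
\begin{equation}\label{upper}
\mu([x-h,x+h])\ll_{x,\varepsilon}\frac{h\,(\log\log(1/h))^{1+\varepsilon}}{\log(1/h)}\qquad(h\to0^+).
\end{equation}
This is the upper bound in Theorem \ref{main}.

\section{The values of $f$ in short intervals}

The following lemma is a counting version of the successive approximation used in \cite{Wol}.

\begin{lemma}\label{pattern}
Let $J\subset(0,\infty)$ be a compact interval. For large $y$ there is a number $K=K(y)\le y^3$ with the following property. Every interval $I\subset J$ of length $1/(10y)$ contains $f(m)$ for at least $Ky^{-1-o(1)}$ squarefree integers $m\le K$ with $P(m)\le y^{3/4}$. The $o(1)$ is uniform in $I$.
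\end{lemma}

\begin{proof}
Fix a compact interval $J'\subset(0,\infty)$ with $J$ in its interior, and a large constant $Y$. Number the primes in increasing order. The sum of $a(p)$ over the primes of even index diverges, and its terms tend to zero. So there is a constant $C$ such that every subinterval of $J'$ of length $1/(10Y)$ contains $f(m_0)$ for some squarefree $m_0\le C$ composed of such primes.

Put $y_0=y$ and $y_{i+1}=y_i^{5/7}$, and stop at the first $r$ with $y_r\le Y$. Then $r\ll\log\log y$. Define intervals $I_i=[x_i,x_i+1/(10y_i)]$ by $I_0=I$ and $x_{i+1}=x_i-1.1/y_{i+1}$. If $Y$ is large then $I_r\subset J'$, so $I_r$ contains some $f(m_0)$ as above.

Suppose that $f(m)\in I_{i+1}$. Then $I_i-f(m)\subset[1/y_{i+1},1.2/y_{i+1}]$. The numbers $u$ with $f(m)+a(u)\in I_i$ therefore fill a subinterval of $[y_{i+1}/2,2y_{i+1}]$ of length $\asymp y_{i+1}^2/y_i=y_{i+1}^{3/5}$. By Lemma \ref{hux}(i), it contains at least $c\,y_{i+1}^2/(y_i\log y)$ primes of odd index, where $c>0$ is absolute.

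Starting from $m_0$, we multiply by such a prime for $i=r-1,\dots,0$. The ranges $[y_i/2,2y_i]$ are disjoint. So we obtain at least
\[
\left(\frac c{\log y}\right)^r\frac{y_r}{y}\prod_{i=1}^ry_i
\]
distinct squarefree integers $m$ with $f(m)\in I$ and $P(m)\le y^{3/4}$. None of them exceeds $K:=C\prod_{i=1}^r(2y_i)$, and $K\le C2^ry^{5/2}\le y^3$.
\end{proof}

Apply the lemma to the left half of an interval $I\subset J$, with $y=1/(5|I|)$. By \eqref{prob} and Lemma \ref{tail}(i) we get
\begin{equation}\label{crude}
\mu(I)\ge|I|^{1+o(1)}\qquad(I\subset J,\ |I|\to0).
\end{equation}

\section{The relation between the mass to the left and to the right of a point}

In this section $x$ is any real number, $h>0$ is small, and all estimates are uniform in $x$. Let
\[
\eta=0.001,\qquad\theta\in\{0.71,\,0.55\},\qquad r_0=h^{0.999},\qquad r_1=h^{\theta+0.005}.
\]
For $n\ge1$ put $d_n=x-f(n)$ and $\rho_n=\max(d_n,r_0)$. Define
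\[
\mathcal N=\left\{n:0\le d_n\le h^\theta,\ P(n)\le\frac1{4\rho_n}\right\},\qquad
\Sigma=\sum_{n\in\mathcal N}\frac1{n\,\rho_n\log(1/\rho_n)}.
\]
We compare $\Sigma$ first with the mass to the left of $x$, and then with the mass to the right.

\begin{lemma}\label{left}
We have
\[
\int_{r_0}^{r_1}\mu([x-r,x])\frac{dr}{r^2}\le(1+2\eta)\,e^{-\gamma}\,\Sigma+O(h).
\]
\end{lemma}

\begin{proof}
Let $m(y,r)=\PP(x-r\le f(S(y))\le x)$, and let $m(\infty,r)=\mu([x-r,x])$. Put
\[
\ell(r)=m\left(\frac1{4r},r\right),\qquad M(r)=\sup_{1/(4r)\le y\le\infty}m(y,r).
\]
The function $M$ is nondecreasing, and $\mu([x-r,x])\le M(r)\le1$.

Let $r$ be small, $y\ge1/(4r)$ and $z=1/(4(1+\eta)r)$. If $f(S(y))\in[x-r,x]$, then $f(S(z))$ lies in $[x-r-R(z),x]$. We split according to the size of $R(z)$, which is independent of $S(z)$, and find that
\[
m(y,r)\le m(z,(1+\eta)r)+\sum_{k\ge1}\PP(R(z)>k\eta r)\,m(z,(k+1)r).
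\]
By Lemma \ref{tail}(i) it follows that
\begin{equation}\label{Mineq}
M(r)\le\ell((1+\eta)r)+O\left(\frac1{\log(1/r)}\sum_{k\ge1}e^{-k\eta/5}M((k+1)r)\right).
\end{equation}

Let $w(r)=0$ for $r<r_0$ and $w(r)=\min(1,(r_1/r)^{400})$ for $r\ge r_0$. Put
\[
\mathcal I=\int_0^\infty M(r)\,w(r)\frac{dr}{r^2}.
\]
This is finite, and it is at least the integral in the lemma. The range $r>h^\theta/2$ contributes $O(h^{2-\theta})=O(h)$ to it. For $\lambda\ge1$ we have $w(r/\lambda)\le\lambda^{400}w(r)$, so
\[
\int_0^\infty M(\lambda r)\,w(r)\frac{dr}{r^2}\le\lambda^{401}\,\mathcal I.
\]
Integrating \eqref{Mineq} against $w(r)\,dr/r^2$ over $r\le h^\theta/2$ therefore yields
\[
\mathcal I\le(1+\eta)\int_{r_0}^{h^\theta}\ell(r)\frac{dr}{r^2}+O\left(\frac{\mathcal I}{\log(1/h)}+h\right).
\]

Finally, \eqref{prob} shows that $\ell(r)$ is $V(1/(4r))$ times the sum of $1/n$ over the $n$ with $0\le d_n\le r$ and $P(n)\le1/(4r)$. Hence
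\[
\int_{r_0}^{h^\theta}\ell(r)\frac{dr}{r^2}\le(e^{-\gamma}+o(1))\sum_{n\in\mathcal N}\frac1n\int_{\rho_n}^{h^\theta}\frac{dr}{r^2\log(1/r)}\le(e^{-\gamma}+o(1))\,\Sigma.
\]
The last two displays prove the lemma.
\end{proof}

\begin{lemma}\label{key}
We have
\[
\frac{\mu([x,x+h])}{h}\ge\frac{0.99}{\log(1/h)}\int_{r_0}^{r_1}\mu([x-r,x])\frac{dr}{r^2}-E_h(x)-O(h).
\]
If $\theta=0.71$, then $E_h=0$. If $\theta=0.55$, then $E_h\ge0$ and $\int_{\mathbb R}E_h(x)\,dx\ll(\log(1/h))^{-13}$.
\end{lemma}

\begin{proof}
For $0\le d\le h^\theta$, let $\Pi(d)$ be the sum of $1/p$ over the primes with
\[
d+\eta h\le a(p)\le d+(1-\eta)h.
\]
These primes are those of an interval $[u_1,u_2]$. We claim that
\begin{equation}\label{Pi}
\Pi(d)\ge\frac{(1-6\eta)\,h}{\rho\log(1/\rho)},\qquad\rho=\max(d,r_0),
\end{equation}
for all $d$ outside a set $\mathcal D\subset(h^{0.71},h^{0.55}]$ with $\int_{\mathcal D}dv/v\ll(\log(1/h))^{-13}$. For $\theta=0.71$ we take $\mathcal D$ to be empty.

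If $d\le h^{0.71}$, then $u_2-u_1\gg hu_1^2\gg u_1^{2-1/0.71}$, and $2-1/0.71>0.59$. By Lemma \ref{hux}(i),
\[
\Pi(d)\sim\int_{u_1}^{u_2}\frac{du}{u\log u}\sim\int_{d+\eta h}^{d+(1-\eta)h}\frac{dv}{v\log(1/v)}.
\]
The last integrand is decreasing, and $d+h\le(1+o(1))\rho$. This gives \eqref{Pi}.

Now cover $(h^{0.71},h^{0.55}]$ by $O(\log(1/h))$ intervals $[d_0,(1+\eta)d_0]$ with $d_0\le h^{0.55}$. For $d$ in one of them we have $u_1\sim1/d$ and $u_2-u_1\ge H:=(1-5\eta)h/d_0^2$. Since $2-1/0.55>0.18$, we can apply Lemma \ref{hux}(ii) with $U=2/(3d_0)$. It gives \eqref{Pi} outside a set of $d$ of measure $\ll d_0(\log(1/h))^{-14}$. This proves the claim.

Put $y=2/(\eta h)$. Let $n\in\mathcal N$, and let $p$ be counted in $\Pi(d_n)$. By \eqref{size},
\[
P(n)\le\frac1{4\rho_n}<p\le y.
\]
So the integers $np$ are distinct and $y$-smooth, and $f(np)\in[x,x+(1-\eta)h]$. By Lemma \ref{tail}(i), $R(y)\le\eta h$ with probability $1-o(1)$. Hence
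\[
\frac{\mu([x,x+h])}{h}\ge(1-o(1))\frac{V(y)}{h}\sum_{n\in\mathcal N}\frac{\Pi(d_n)}{n}\ge(1-7\eta)\,V(y)\,\Sigma-E_h(x),
\]
where
\[
E_h(x)=V(y)\sum_{P(n)\le y}\frac1n\cdot\frac{1_{\mathcal D}(d_n)}{d_n}.
\]
Since $V(y)\sum_{P(n)\le y}1/n=1$, the integral of $E_h$ equals $\int_{\mathcal D}dv/v$. The result follows from Lemma \ref{left}, because $V(y)\sim e^{-\gamma}/\log(1/h)$ and $(1-7\eta)/(1+2\eta)>0.99$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dini}}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
For $x>0$ put $G(s)=e^s\mu([x-e^{-s},x])$. We apply Lemma \ref{key} at the point $x-h$, with $h=e^{-s}$, and use
\[
\mu([x-h-r,x-h])\ge\mu([x-r,x])-h\,G(s).
\]
The subtracted term contributes at most $h^{0.001}G(s)$. Thus, for large $s$,
\begin{equation}\label{rec}
G(s)\ge\frac{0.98}{s}\int_{(\theta+0.005)s}^{0.999s}G(v)\,dv-\mathcal E(s),\qquad\mathcal E(s)=E_h(x-h)+O(e^{-s}).
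\end{equation}
Put $\kappa=7$ if $\theta=0.71$, and $\kappa=3$ if $\theta=0.55$. Direct calculation gives
\[
0.98\int_{\theta+0.005}^{0.999}v^{-\kappa}\,dv>1.05
\]
in both cases.

Let $s_k=k/1000$, let $s^*$ be a large number of this form, and let $c>0$. Suppose that
\begin{equation}\label{hyp}
G(v)\ge c\,v^{-\kappa}\quad(s^*/2\le v\le s^*),\qquad\mathcal E(s_k)\le0.01\,c\,s_k^{-\kappa}\quad(s_k>s^*).
\end{equation}
Then $G(v)\ge cv^{-\kappa}$ for all $v\ge s^*/2$. Indeed, if this holds up to $s_{k-1}\ge s^*$, then \eqref{rec} gives $G(s_k)\ge1.04\,c\,s_k^{-\kappa}$. For $s_{k-1}\le v\le s_k$ it follows that $G(v)\ge e^{-0.001}G(s_k)\ge cv^{-\kappa}$.

First take $\theta=0.71$, so that $\mathcal E(s)=O(e^{-s})$. By \eqref{crude}, we have \eqref{hyp} with $c=e^{-s^*/2}$ when $s^*$ is large, uniformly for $x$ in a compact subset of $(0,\infty)$. So $G(s)\gg s^{-7}$ uniformly. By the uniformity in $x$ this covers increments on both sides, and (i) follows.

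Next take $\theta=0.55$. By Markov's inequality and the Borel--Cantelli lemma, almost every $x$ satisfies
\[
E_h(x-h)+E_h(x)\le s_k^{-10}\qquad(h=e^{-s_k})
\]
for all large $k$. For such an $x>0$, part (i) shows that \eqref{hyp} holds with $c=(s^*)^{-5}$ when $s^*$ is large. So $G(s)\gg_xs^{-3}$, which is the lower bound in (ii) for $h<0$. Inserting it into Lemma \ref{key} at the point $x$ gives $\mu([x,x+h])\gg_xh(\log(1/h))^{-3}$ for $h=e^{-s_k}$. By monotonicity this extends to all small $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Suppose that $\Delta(t,-h)\ge ch$ for all small $h>0$. With $x=\log t$ we then have $\mu([x-r,x])\ge(ct+o(1))r$ as $r\to0^+$. Lemma \ref{key} with $\theta=0.71$ gives
\[
\mu([x,x+h])\ge(0.99\cdot0.284+o(1))\,c\,t\,h.
\]
Hence $\Delta(t,h)\ge ch/4$ for all small $h>0$. This proves the first assertion.

For the second, consider the continuous function $F(t)=D(t)+ct$ on $(1,\infty)$. Since $F'=c$ almost everywhere, $F$ is not nonincreasing on any interval. If $F$ were nondecreasing on some interval, then $D$ would be Lipschitz there with $D'=0$ almost everywhere. It would thus be constant there, contrary to Theorem \ref{main}(i).

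So any open interval contains points $t_1<t_2<t_3<t_4$ with $F(t_1)>F(t_2)$ and $F(t_3)<F(t_4)$. The minimum of $F$ on $[t_1,t_4]$ is then attained at an interior point $t$. At this point we have, for small $h>0$,
\[
D(t)-D(t+h)\le ch,\qquad D(t-h)-D(t)\ge ch.
\]
The first part of the proof now gives $D(t)-D(t+h)\ge ch/4$.
\end{proof}

\section{Proof of Theorems \ref{spec} and \ref{approx}}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $n$ be a large solution of the second inequality, and let $h$ be its right-hand side. Then $|f(n)-x|\le h$, so Lemma \ref{tail}(ii) gives
\[
\mu([x-2h,x+2h])\gg\frac{h\,(\log\log n)^{1+\varepsilon}}{\log(1/h)}.
\]
For almost all $x$ this contradicts \eqref{upper}, with $\varepsilon/2$ in place of $\varepsilon$, once $n$ is large.

For the first inequality, it suffices to show that for each $\varepsilon>0$ the set
\[
\mathcal W=\{x>0:|f(n)-x|<n^{-1+\varepsilon}\text{ for infinitely many }n\}
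\]
has full measure. Fix $\delta\in(0,1/2)$ and $r\ge1$. Let $Q=Q_1$ be large and put $Q_{i+1}=Q_i^{2-\delta}$. By the Brun--Titchmarsh inequality, an interval of length $100Q_i^\delta$ contains $O_\delta(Q_i^\delta/\log Q_i)$ primes. So there is a set $\mathcal P_i$ of $\gg_\delta Q_i^{1-\delta}$ primes in $(Q_i,2Q_i]$ that are at least $100Q_i^\delta$ apart. Their values $a(p)$ are at least $20/Q_{i+1}$ apart.

For $p_i\in\mathcal P_i$ we have $\sum_{l\ge i}a(p_l)\le3/Q_i$. It follows that the sums $a(p_1)+\dots+a(p_r)$ lie in $[0,3/Q]$ and are at least $10/Q_{r+1}$ apart. Their number is
\[
\gg_{\delta,r}\prod_{i=1}^rQ_i^{1-\delta}=\frac{Q_{r+1}}{Q}.
\]
So the set $Z\subset[-1/Q,4/Q]$ of points within $1/Q_{r+1}$ of these sums has measure $\gg_{\delta,r}1/Q$.

Let $J\subset(0,\infty)$ be a compact interval. For large $Q$, Lemma \ref{pattern} provides $\gg Q|J|$ integers $m\le Q^3$ with $P(m)\le Q^{3/4}$ such that the sets $f(m)+Z$ are disjoint subsets of $J$. Their union has measure at least $c\,|J|$, where $c>0$ depends only on $\delta$ and $r$. Each of its points is within $1/Q_{r+1}$ of $f(n)$ for some $n=mp_1\cdots p_r$, and
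\[
Q<n\le2^r\,Q^3\,Q_{r+1}^{1/(1-\delta)}.
\]
If $\delta$ is small and $r$ is large in terms of $\varepsilon$, then $1/Q_{r+1}<n^{-1+\varepsilon}$ for large $Q$. Letting $Q\to\infty$, we find that $\mathcal W\cap J$ has measure at least $c|J|$ for every $J$. By Lebesgue's density theorem, $\mathcal W$ has full measure in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
We regard $\alpha(t)$ as a function of $x=\log t$, and write $\mathcal A_\alpha$ for the set of $x>0$ at which it is at most $\alpha$. By Theorem \ref{main}, the function is at most $1$ everywhere and equals $1$ almost everywhere. By Lemma \ref{tail}(ii), it vanishes at the points $f(n)$, which are dense.

If $\alpha'>\alpha$, each point of $\mathcal A_\alpha$ is the center of arbitrarily short intervals $I$ with $\mu(I)\ge|I|^{\alpha'}$. Vitali's covering lemma gives
\begin{equation}\label{dim}
\dim\mathcal A_\alpha\le\alpha.
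\end{equation}
It remains to prove the lower bound for $0<\alpha<1$. Put $h_n=n^{-1/\alpha}$. By Lemma \ref{tail}(ii), the set $\mathcal A_\alpha$ contains every $x>0$ with $|f(n)-x|<h_n$ for infinitely many $n$.

We use the mass transference principle of Beresnevich and Velani \cite{BV}. Let $\Psi$ be continuous and increasing, with $\Psi(0)=0$ and $\Psi(r)/r$ monotonic, and let $h_n\to0$. The principle says that if the limsup of the intervals with centers $x_n$ and radii $\Psi(h_n)$ has full measure in $\mathbb R$, then the limsup of the intervals with the same centers and radii $h_n$ meets each interval in a set of full Hausdorff measure $\mathcal H^\Psi$.

By the proof of Theorem \ref{approx}, we can choose integers $n_2<n_3<\cdots$ such that the intervals
\[
|x-f(n)|<n^{-1+1/j}\qquad(n_j\le n<n_{j+1})
\]
cover $[0,j]$ apart from a set of measure at most $2^{-j}$. Put
\[
\Psi(r)=\inf_{j\ge2}\,n_j\,r^{\alpha(1-1/j)}.
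\]
This function is increasing and concave. It satisfies $\Psi(r)\ge r^\alpha$ for $r\le1$, and $\Psi(r)\ll_{\alpha'}r^{\alpha'}$ as $r\to0$ for each $\alpha'<\alpha$. Also $\Psi(h_n)\ge n^{-1+1/j}$ for $n_j\le n<n_{j+1}$. So the principle applies with the centers $\pm f(n)$. It shows that $\mathcal H^\Psi(\mathcal A_\alpha\cap J)=\infty$ for every open interval $J\subset(0,\infty)$.

Every set of dimension less than $\alpha$ is $\mathcal H^\Psi$-null. By \eqref{dim}, the union of the $\mathcal A_{\alpha'}$ with $\alpha'<\alpha$ is therefore null. Hence the set of points in $J$ with exponent exactly $\alpha$ has infinite $\mathcal H^\Psi$-measure, and so its dimension is at least $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{prim}}

In this section $f(n)=\log(\sigma(n)/n)$. Put
\[
y=\exp\sqrt{\tfrac12\log N\log\log N},\qquad u=\frac{\log N}{\log y}.
\]
Then $u\log u\sim\log y$ and $\log u\sim\log\log y$. We must show that $C_t(N)\ge Ny^{-2-o(1)}$ for all $t>1$, with equality for almost all $t$.

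If $n$ is primitive $t$-abundant, then $\log t$ lies in $(f(n/P(n)),f(n)]$. This interval has length at most $1/P(n)$. Therefore
\[
\int_0^\infty C_{e^x}(N)\,dx\le\sum_{2\le n\le N}\frac1{P(n)}=Ny^{-2+o(1)},
\]
where the last estimate is due to Ivi\'c \cite{Ivi81}. We apply Markov's inequality and the Borel--Cantelli lemma along $N=2^k$. This gives $C_t(N)\le Ny^{-2+o(1)}$ for almost all $t$.

For the lower bound, fix $t>1$. Let $K$ be given by Lemma \ref{pattern}, for an interval $J$ with $\log t$ in its interior. Let $\mathcal B$ be the set of squarefree $b\le N/K$ whose prime factors all lie in $(y^{3/4},y]$. For $b\in\mathcal B$ we have $f(b)\ll(\log N)/y^{3/4}=o(1)$. So the lemma gives at least $Ky^{-1-o(1)}$ squarefree $m\le K$ with $P(m)\le y^{3/4}$ and
\[
\log t\le f(m)+f(b)\le\log t+\frac1{10y}.
\]
The products $n=mb$ are distinct, squarefree and at most $N$. Removing a prime factor lowers $f(n)$ by at least $1/(y+1)$, so each of them is primitive $t$-abundant. It remains to show that
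\begin{equation}\label{Bcount}
|\mathcal B|\ge\frac NK\,y^{-1-o(1)}.
\end{equation}

We argue in the manner of \cite{CEP}. Fix $\varepsilon\in(0,1/10)$, and let $b_0$ run over the products of $k=\lfloor(1-\varepsilon)u\rfloor$ distinct primes from $(y^{1-\varepsilon},y]$. Then
\[
\sum_{b_0}\frac1{b_0}\ge\frac{(\varepsilon/2)^k}{k!}\ge y^{-1-o(1)}.
\]
Write $N/(Kb_0)=y^v$, so that $\varepsilon u-3\le v\le2\varepsilon u+1$. Put $l=\lceil v/0.8\rceil$ and $z=y^{v/l}$. For large $N$ we have $y^{0.79}\le z\le y^{0.8}$. The number of products $b_1$ of $l$ distinct primes from $(z/2,z]$ is at least
\[
\left(\frac{z}{3l\log y}\right)^l=\frac{N}{Kb_0}\exp\{O(\varepsilon u\log u)\}=\frac N{Kb_0}\,y^{O(\varepsilon)}.
\]
The products $b_0b_1$ are distinct elements of $\mathcal B$. Summing over $b_0$ and letting $\varepsilon\to0$ proves \eqref{Bcount}, and with it the theorem.

\end{document}
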